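\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Back-pressure queues in tandem:\\
Logarithmic growth at the critical load and linear growth above it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a line of $N$ unit-rate exponential servers, fed by a Poisson flow of
rate $\lambda<1$, in which a server works only while its queue is longer than the
next one. Stolyar proved that, as $N\to\infty$, the stationary queues stay
bounded if $\lambda<1/4$ and diverge if $\lambda>1/4$. We determine their order
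of growth at every load. At the critical load $1/4$ the first queue is of order
$\log N$, and just below it of order $\log\min\{N,(1/4-\lambda)^{-1}\}$. Above
$1/4$ the whole queue profile obeys a law of large numbers: it is linear, with a
deterministic slope $s(\lambda)>0$, and $s(\lambda)\sim\frac83(\lambda-\frac14)$
as $\lambda\downarrow1/4$.

The proofs treat the cumulative flows as a growing, almost convex interface.
Near the critical load we compare it with a polygon whose sides are totally
asymmetric simple exclusion processes with open boundaries.
\end{abstract}

\noindent{\em Abbreviated Title:} Growth rates of back-pressure queues

\section{Introduction}\label{sec-intro}

This paper is about a single flow of customers that passes through $N$
exponential servers of unit rate. The flow is Poisson with rate $\lambda<1$.
Service is controlled by the {\em back-pressure} (BP) rule: server $n$ is idle
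unless queue $n$ is strictly longer than queue $n+1$. We ask how large the
stationary queues are when $N$ is large.

BP policies go back to Tassiulas and Ephremides \cite{TE}. They achieve maximal
throughput without knowing the input rates, but they need a queue differential
to push traffic forward, and these differentials add up along a route. The
resulting build-up on a line is discussed by Bui, Srikant and Stolyar
\cite{BSS}, and by Bramson, D'Auria and Walton \cite{BDW} for a discrete-time
model with load above $1/2$.

The closest earlier work is that of Stolyar \cite{Sto}, who introduced the
present model and found its phase transition. For $\lambda<1/4$ he proved that
the first queue has an exponential tail, uniformly in $N$. For $\lambda>1/4$ he
proved that it tends to infinity in probability, and for $\lambda>1/2$ that its
mean is at least $(2\lambda-1)N$. The value $1/4$ is the maximal flux of the
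totally asymmetric simple exclusion process (TASEP). These results leave open
what happens at $\lambda=1/4$, and they give no growth rate for
$1/4<\lambda\le1/2$. We know of no later work on either question.

We answer both (Theorem~\ref{th-main}). At $\lambda=1/4$ the first queue
diverges, and it is of order $\log N$. The same estimate shows how the
subcritical queues blow up as $\lambda\uparrow1/4$. For every $\lambda>1/4$ the
queue profile, divided by $N$, converges to a deterministic linear function with
nonzero slope. We find the exact asymptotics of this slope at both ends of the
interval $(1/4,1)$.

Our main tool is an estimate for the speed of an interface of small curvature
(Theorem~\ref{th-parabola}). A stretch of $\ell$ sites on which the queues take
two adjacent values behaves like an open TASEP. By the exact solution of
Derrida, Evans, Hakim and Pasquier \cite{DEHP}, it carries a flux of about
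$\frac14+\frac3{8\ell}$. The picture of a polygon whose sides move at speeds
inversely proportional to their lengths is that of crystalline curvature flow
(see \cite{AG,GP}), although we use no result from that theory. For the law of
large numbers we take a local limit, as in \cite{Sto}. We identify the limit by
an $L^2$ coupling argument of the kind used by Funaki and Spohn \cite{FS} for
gradient interface models.

Section~\ref{sec-model} defines the model and states the main result.
Section~\ref{sec-basic} introduces the interface, and
Section~\ref{sec-parabola} estimates its speed. Loads $\lambda\le1/4$ are
handled in Section~\ref{sec-critical}, and the law of large numbers is proved in
Section~\ref{sec-super}. Section~\ref{sec-remark} contains a closing remark.

\section{Formal Model and Main Result}\label{sec-model}

Let $\Pi_n$, $n\in\Z$, be independent unit-rate Poisson processes. We call them
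{\em clocks}, and their points {\em rings}. Customers join queue $1$ according
to an independent Poisson process of rate $\lambda\in(0,1)$. Write $Q_n$ for the
length of queue $n\in\{1,\dots,N\}$, and put
\[
Q_{N+1}=0,\qquad \eta_n=Q_n-Q_{n+1},\qquad \chi_n=1\{\eta_n\ge1\}.
\]
When clock $n$ rings and $\chi_n=1$, one customer moves from queue $n$ to queue
$n+1$, or leaves if $n=N$. As observed in \cite{Sto}, the dynamics preserves the
condition
\begin{equation}\label{eq-adm}
Q_k\le Q_n+1\quad\mbox{for all } k>n,
\end{equation}
and the chain has a unique stationary distribution, under which \eqref{eq-adm}
holds. A stationary state is denoted by $Q^{(N)}(\infty)$, or just by $Q$ in the
proofs.

\begin{thm}\label{th-main}
(i) There are absolute constants $0<c<C<\infty$ with the following property. Let
$\lambda\le1/4$ and $M=\min\{N,(1/4-\lambda)^{-1}\}$, so that $M=N$ when
$\lambda=1/4$. Then, uniformly in $\lambda$ and $N$,
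\[
\pr\{c\log M\le Q_1^{(N)}(\infty)\le C\log M\}\to1\quad\mbox{as } M\to\infty .
\]
(ii) There is a continuous non-decreasing function $s:(0,1)\to[0,\infty)$ such
that, for every $\lambda\in(0,1)$,
\begin{equation}\label{eq-lln}
\lim_{N\to\infty}\frac1N\,\E\max_{1\le n\le N}
\bigl|Q_n^{(N)}(\infty)-s(\lambda)(N+1-n)\bigr|=0 .
\end{equation}
We have $s(\lambda)>0$ if and only if $\lambda>1/4$. Moreover,
\begin{equation}\label{eq-asym}
\lim_{\lambda\downarrow1/4}\frac{s(\lambda)}{\lambda-1/4}=\frac83,
\qquad
\frac{2\lambda-1}{1-\lambda}\le s(\lambda)\le\frac{\lambda}{1-\lambda}.
\end{equation}
\end{thm}

Part (i) is the combination of Theorems~\ref{th-lower} and~\ref{th-upper}.
Part (ii) follows from Theorems~\ref{th-lln} and~\ref{th-slope} and the
proposition below. In particular, for $\lambda>1/4$ the total number of
customers is asymptotic to $s(\lambda)N^2/2$.

We start with what a quadratic Lyapunov function gives. Let
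$\psi(x)=\min\{x,1\}$.

\begin{prop}\label{prop-simple}
In the stationary regime, $\E Q_1^3\le C_0N^4$, with $C_0$ uniform for $\lambda$
bounded away from $1$. Also $\E\chi_n=\lambda$ for each $n$, and
\begin{equation}\label{eq-global}
(1-\lambda)\E Q_1=\sum_{n=1}^N\E\psi(\eta_n)\in[(2\lambda-1)N,\ \lambda N].
\end{equation}
\end{prop}

\begin{proof}
Let $\cL$ be the generator and $V=\sum_nQ_n^2$. Then
\begin{equation}\label{eq-drift}
\cL V=\lambda(2Q_1+1)-2\sum_{n=1}^N(\eta_n-1)^+-\chi_N\le-2(1-\lambda)Q_1+2N+1 .
\end{equation}
By \eqref{eq-adm}, $Q_1^2\le V\le N(Q_1+1)^2$, and the jumps of $V$ are at most
$2Q_1+1$ in size. Hence $\cL(V^2)\le2V\cL V+(N+1)(2Q_1+1)^2$. For a large
constant $K$, this is at most $-(1-\lambda)Q_1^3$ when $Q_1\ge KN$, and at most
$O(N^4)$ otherwise. The Foster--Lyapunov moment bound \cite{MT} gives the first
claim.

Conservation of flow gives $\E\chi_n=\lambda$. Thus $\E\cL V=0$ reads
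$\sum_n\E(\eta_n-1)^+=\lambda\E Q_1$. Subtracting this from
$\sum_n\E\eta_n=\E Q_1$ gives the equality in \eqref{eq-global}. Finally,
$\eta_n\ge-1$, so $2\chi_n-1\le\psi(\eta_n)\le\chi_n$.
\end{proof}

\section{Basic Properties of the Height Process}\label{sec-basic}

Let $g$ be an integer-valued function on an interval of $\Z$. An interior site
$n$ is {\em active} if
\[
g_{n-1}+g_{n+1}-2g_n\ge1 .
\]
In a {\em height process}, $g_n$ increases by one at each ring of $\Pi_n$ at
which $n$ is active. This rule is unchanged by reflection, and by adding $kn+b$
with $k,b\in\Z$. The functions $kn+b$ themselves do not move. We call $g$
{\em admissible} if $g_m-g_{m-1}\ge g_n-g_{n-1}-1$ whenever $m>n$. This is
condition \eqref{eq-adm} for the negatives of the increments, and the rule
preserves it.

In the queueing system, let $h_0$ count arrivals and let $h_n$ count departures
from queue $n$, with additive constants chosen so that $Q_n=h_{n-1}-h_n$. Put
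$h_n=h_N$ for $n>N$. Then $h$ is admissible and follows the rule at sites
$1,\dots,N$. Sites $n>N$ are never active, and they move only upwards.

We also need the {\em open TASEP of length $m$}. This is a function $w$ on
$\{0,\dots,m\}$ with increments in $\{0,1\}$. Interior sites follow the rule
above. Site $0$ is active when $w_1-w_0=1$, and site $m$ is active when
$w_m-w_{m-1}=0$. If zero increments are read as particles, this is TASEP on $m$
sites with entry and exit rates $1$. Translating it and adding $kn$ gives an
open TASEP {\em of level $k$}, with increments in $\{k,k+1\}$.

The following facts are of the standard kind for monotone systems \cite{Lig}.
Compared processes always use the same clocks.

\begin{lem}\label{lem-basic}
(i) If $g$ is admissible and $k\in\Z$, then the maximum of $g_n-kn$ over an
interval is attained at an endpoint.

(ii) Let $g$ follow the rule at the interior sites of $[a,b]$. Let $g'$ be
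non-decreasing in time and make at least the jumps that the rule prescribes
there. If $g\le g'$ holds on $[a,b]$ initially, and at $a$ and $b$ at all times,
then it holds on $[a,b]$ at all times. Two open TASEPs on the same interval and
of the same level stay ordered with no condition at the endpoints, even if the
lower one ignores some rings.

(iii) Suppose two height processes satisfy $g\le g'$ on $[x-R,x+R]$ at time
$t_0$. Then $g_x\le g'_x$ during $[t_0,t_0+t]$, unless this period contains a
{\em chain}, that is, a time-ordered sequence of rings at $x-R,\dots,x$ or at
$x+R,\dots,x$. If $R\ge2t$, a chain has probability at most $2e^{-R/6}$.
\end{lem}

\begin{proof}
If (i) failed, an increment $\ge k+1$ would precede an increment $\le k-1$.
For (ii), note that if $g_n=g'_n$ and $g_{n\pm1}\le g'_{n\pm1}$, then $n$ is
active for $g'$ whenever it is active for $g$. The same is true at the endpoints
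of an open TASEP. So the order can break at a site only at a ring, and only
after it has broken at a neighbor. This gives the chain in (iii), and the
probability estimate is a Chernoff bound.
\end{proof}

\begin{lem}\label{lem-conc}
For an open TASEP, or a height process on $\Z$, with a deterministic initial
state,
\[
\pr\{|g_n(t)-\E g_n(t)|\ge x\}\le2\exp\Bigl(-\frac{x^2}{2(t+x)}\Bigr).
\]
\end{lem}

\begin{proof}
Suppose first that only finitely many sites move. Let $f(g,u)$ be the mean
height at $n$ after time $u$, starting from $g$. Let $g^y$ be $g$ with the
active site $y$ raised by one. By monotonicity, $0\le f(g^y,u)-f(g,u)\le1$. By
the backward equation,
\[
\sum_{y\ \rm active}[f(g^y,u)-f(g,u)]=\partial_uf(g,u)
=\pr_g\{n\mbox{ is active at time }u\}\le1 .
\]
So the martingale $f(g(u),t-u)$, $0\le u\le t$, has jumps in $[0,1]$ and
predictable quadratic variation at most $t$. Bernstein's inequality for
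martingales (cf.\ \cite{Fr}) gives the claim. On $\Z$, freeze the sites outside
$[-R,R]$ and let $R\to\infty$, using Lemma~\ref{lem-basic}(iii).
\end{proof}

We say that events indexed by a large parameter $x$ hold {\em with overwhelming
probability} (w.o.p.) if their complements have probability $O(x^{-a})$ for
every $a$, uniformly in all other indices. An intersection of polynomially many
such events again holds w.o.p. Height increments are bounded by Poisson counts,
so over polynomial times the exceptional events contribute negligibly to
moments.

\section{Growth of a Parabolic Profile}\label{sec-parabola}

We use the following result of \cite{DEHP}. Let $D$ be the semi-infinite matrix
with ones on the diagonal and superdiagonal, and zeros elsewhere. For the open
TASEP of length $m$, the stationary probability of a configuration
$\zeta\in\{0,1\}^m$ is the top left entry of
$\prod_{i=1}^m(\zeta_iD+(1-\zeta_i)D^{\sf T})$, divided by the Catalan number
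$\frac1{m+2}\binom{2m+2}{m+1}$. The stationary flux is
\[
J_m=\frac{m+2}{2(2m+1)}=\frac14+\frac3{8m+4}.
\]
The row sums of $D$ and $D^{\sf T}$ are at most $2$. It follows that the
stationary law has density $O(m^{3/2})$ with respect to the uniform law.

Next we show that the correction to $1/4$ in $J_m$ dominates the fluctuations
well before time $m^2$. Finer fluctuation estimates for the open TASEP are known
(see \cite{Sch}), but a short direct argument suffices here.

\begin{lem}\label{lem-tasep}
Let $w$ be an open TASEP of length $m$ with $|w_n(0)-n/2|\le1$ for all $n$.
Then, w.o.p.\ in $m$,
\[
|w_n(t)-n/2-J_mt|\le m^{0.9}\quad\mbox{for all } 0\le n\le m,\ 0\le t\le m^{1.95}.
\]
\end{lem}

\begin{proof}
Let $\tilde w$ be a version with stationary increments and $\tilde w_0(0)=0$.
Put $\omega(t)=\max_n|\tilde w_n(t)-\tilde w_0(t)-n/2|$. By the density bound
and Hoeffding's inequality, $\omega(t)\le m^{0.51}$ w.o.p.\ for each $t$. By
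monotonicity,
\begin{equation}\label{eq-flat}
|w_n(t)-n/2-\tilde w_0(t)|\le1+\omega(0)+\omega(t),\qquad \E\tilde w_0(t)=J_mt .
\end{equation}
Let $\tau=m^{1.6}$. By \eqref{eq-flat} and Lemma~\ref{lem-conc}, for each
$t\le\tau$,
\begin{equation}\label{eq-short}
\max_n|w_n(t)-n/2-J_mt|\le m^{0.81}\quad\mbox{w.o.p.}
\end{equation}
Let $U^+$ and $U^-$ be the maximum and the minimum over $n$ of
$w_n(\tau)-n/2-J_m\tau$. By \eqref{eq-flat}, $\E U^\pm=O(m^{0.51})$.

We now improve the lower tail. Fix $\theta>0$. Let $\hat w$ be the open TASEP
whose entry and exit clocks are thinned to rates $\alpha=1/(1+e^{-\theta})$ and
$1/2$. Start it from the uniform law, with $\hat w_0(0)=0$. Then
\begin{equation}\label{eq-exp}
\E e^{-\theta\hat w_0(t)}=e^{(1/2-\alpha)t}\le\exp(-\theta t/4+\theta^3t/48).
\end{equation}
(This is a relative of the identity of Rains \cite{Ra} and of Emrah, Janjigian
and Sepp\"al\"ainen \cite{EJS}.) To check it, apply the forward operator, with
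entries weighted by $e^{-\theta}$, to the constant function $1$. At a
configuration $\zeta$, the bulk, the entry and the exit contribute
\[
(\zeta_m-\zeta_1)+\bigl(\alpha e^{-\theta}\zeta_1-\alpha(1-\zeta_1)\bigr)
+\bigl(\tfrac12-\zeta_m\bigr)=\tfrac12-\alpha .
\]
This gives the equality in \eqref{eq-exp}. The inequality follows from
$\alpha-\frac12=\frac12\tanh\frac\theta2$.

Taking $\theta=m^{-0.55}$, we get $\hat w_0(\tau)\ge\tau/4-m^{0.6}$ w.o.p. Also,
w.o.p., $w\ge\hat w-2m^{0.51}$ initially and hence at all times. With
\eqref{eq-flat}, this yields $U^+\ge U^-\ge-3m^{0.6}$ w.o.p. The bound on the
means now gives $\E|U^\pm|=O(m^{0.6})$, and then \eqref{eq-short} gives
$\E(U^\pm)^2=O(m^{1.41})$.

Cut time into blocks of length $\tau$, and on each block run a fresh copy
started from $\lfloor n/2\rfloor$. This produces i.i.d.\ pairs $(U_j^+,U_j^-)$.
By monotonicity,
\[
\sum_{j\le i}(U_j^--2)-1\le w_n(i\tau)-n/2-J_mi\tau\le\sum_{j\le i}(U_j^++2)+1 .
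\]
For $i\le m^{0.35}$ these sums have means $O(m^{0.86})$ and variances
$O(m^{1.76})$. Truncate the summands at $\pm m^{0.81}$ and apply Bernstein's
inequality: the sums are at most $m^{0.89}$ in absolute value, w.o.p. An
incomplete last block is covered by \eqref{eq-short}. A union bound over integer
times, and monotonicity of $w$ in $t$, finish the proof.
\end{proof}

For an integer $\ell\ge1$ and $k\in\Z$, put
\[
\Lambda_k(x)=(k+\tfrac12)x-\tfrac12k(k+1)\ell,\qquad P(x)=\max_k\Lambda_k(x).
\]
Then $P=\Lambda_k$ on $[k\ell,(k+1)\ell]$, and $0\le P(x)-x^2/(2\ell)\le\ell/8$.
Let $H=H^\ell$ be the height process on $\Z$ started from the admissible profile
$H_n(0)=\lfloor P(n)\rfloor$.

\begin{thm}\label{th-parabola}
Fix $\eps>0$. Then, w.o.p.\ in $\ell$,
\begin{equation}\label{eq-parabola}
\Bigl|H_n(t)-\frac{n^2}{2\ell}-\Bigl(\frac14+\frac3{8\ell}\Bigr)t\Bigr|
\le\ell+\frac{\eps t}{\ell}
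\quad\mbox{for all } |n|\le\ell^4,\ 0\le t\le\ell^4 .
\end{equation}
\end{thm}

The idea is to trap each side of the polygon between two open TASEPs, one
slightly longer and one slightly shorter than the side. The delicate point is
the upper bound, where we must show that the corners cannot run ahead.

\begin{proof}
We may assume $\eps\le1/8$, and it is enough to prove the bound with $3\eps$ in
place of $\eps$. Replace the clocks by their periodic extension from
$[-\ell^6,\ell^6)$. By Lemma~\ref{lem-basic}(iii), w.o.p.\ this does not change
$H$ in the region of interest. Shifting $P$ by the period adds an affine
function with integer coefficients. So there are now only polynomially many
distinct sites, and we may speak of the first time at which an inequality fails.

{\em Construction of the barriers.} Put $r=\lfloor\eps\ell\rfloor$,
$T=\ell^{1.94}$, $\delta=\ell^{0.95}$, and
\[
I_k^\pm=[k\ell\pm r,\ (k+1)\ell\mp r],\qquad v_\pm=J_{\ell\mp2r}\pm\eps/\ell .
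\]
Let $w^{k,\pm}$ be an open TASEP of level $k$ on $I_k^\pm$, which at each time
$iT$, $i=0,1,\dots$, is reset to
$\lfloor\Lambda_k(n)\rfloor+\lfloor v_\pm iT\rfloor$. Apply
Lemma~\ref{lem-tasep} to each $k$ and each block of time. Since
$\ell^{0.9}\ll\eps T/\ell\ll\delta$, the following holds w.o.p.\ up to time
$\ell^4$: resets only raise $w^{k,+}$, they only lower $w^{k,-}$, and
\begin{equation}\label{eq-track}
|w^{k,\pm}_n(t)-\Lambda_k(n)-v_\pm t|\le\delta\quad\mbox{for all }k\mbox{ and }n\in I_k^\pm .
\end{equation}
Also, w.o.p., no period of length $r/5$ in $[0,\ell^4]$ contains a chain with
$R=\lfloor r/2\rfloor$ at any site. We work on these events. We claim that
$w^{k,-}\le H$ on $I_k^-$ and $H\le w^{k,+}$ on $I_k^+$, for all $k$. Both
inequalities hold at time $0$. Neither can first fail at a reset or at an
interior site. By reflection symmetry, it remains to exclude a first failure at
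a left endpoint.

{\em Lower barrier.} Suppose the first failure is at time $t$, at $a=k\ell-r$.
This site lies in $I_{k-1}^-$, and $\Lambda_{k-1}(a)=\Lambda_k(a)+r$. Hence
\[
H_a(t-)\ge w_a^{k-1,-}(t-)\ge\Lambda_k(a)+r+v_-t-\delta>w_a^{k,-}(t),
\]
a contradiction.

{\em Upper barrier.} Suppose the first failure is at time $t$, at $a=k\ell+r$.
Then $H_a(t-)=w_a^{k,+}(t-)$, and $a$ is active for $H$ but not for $w^{k,+}$.
So at time $t-$ we have $H_{a+1}-H_a\le w^{k,+}_{a+1}-w^{k,+}_a=k$, and
therefore $H_a-H_{a-1}\le k-1$. By admissibility, all increments of $H$ to the
left of $a$ are at most $k$. Put
\[
u_n=H_n-(kn-k^2\ell/2),
\]
and note that $P(n)-(kn-k^2\ell/2)=|n-k\ell|/2$ for $|n-k\ell|\le\ell$. We have
shown that $u(t-)$ is non-increasing up to $a$. With \eqref{eq-track}, this
gives
\begin{equation}\label{eq-corner}
u_{k\ell}(t-)\ge u_a(t-)\ge r/2+v_+t-\delta .
\end{equation}
On the other hand, at any time $t'<t$ the upper barriers hold at $k\ell\pm r$.
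By Lemma~\ref{lem-basic}(i),
\begin{equation}\label{eq-cap}
u_n(t')\le r/2+v_+t'+\delta\quad\mbox{for } |n-k\ell|\le r .
\end{equation}
A constant $u$ does not move, so Lemma~\ref{lem-basic}(iii) applies to this
bound. If $t\ge r/5$, take $t'=t-r/5$ to get
$u_{k\ell}(t-)\le r/2+v_+t-r/20+\delta$. If $t<r/5$, use instead the initial
bound $u_n(0)\le r/4$ for $|n-k\ell|\le r/2$ to get $u_{k\ell}(t-)\le r/4$.
Either conclusion contradicts \eqref{eq-corner}, because $\delta=o(r)$.

This proves the claim. Using \eqref{eq-cap} between the intervals $I_k^+$, we
obtain, for all $n$,
\[
P(n)+v_-t-\delta\le H_n(t)\le P(n)+v_+t+\delta+r/2 .
\]
Finally, $|v_\pm-\frac14-\frac3{8\ell}|\le3\eps/\ell$ for large $\ell$.
\end{proof}

\begin{cor}\label{cor-speed}
Fix $\eps>0$. For all large $\ell$, and all $t=2^i\ell^4$ with $i\ge0$,
\[
\Bigl|\frac{\E H_0(t)}{t}-\frac14-\frac3{8\ell}\Bigr|\le\frac{2\eps}{\ell}.
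\]
\end{cor}

\begin{proof}
Let $v=\frac14+\frac3{8\ell}$ and $d(t)=\max_n|\E H_n(t)-H_n(0)-vt|$. The law of
$H_n(t)-H_n(0)$ is $2\ell$-periodic in $n$, so Theorem~\ref{th-parabola} gives
$d(\ell^4)\le\eps\ell^3+3\ell$.

Let $t\ge\ell^4$ and fix $n$. By Lemma~\ref{lem-conc}, w.o.p.\ in $t$,
\[
|H_y(t)-H_y(0)-vt|\le d(t)+t^{2/3}\quad\mbox{for all } |y-n|\le2t+1 .
\]
Let $\tilde H$ be a copy of $H$ driven by the clocks after time $t$. By
Lemma~\ref{lem-basic}(iii), $|H_n(2t)-\tilde H_n(t)-vt|\le d(t)+t^{2/3}+1$
w.o.p. Taking expectations gives $d(2t)\le2d(t)+2t^{2/3}$. By iteration,
$d(t)/t\le\eps/\ell+O(\ell^{-4/3})$ for $t=2^i\ell^4$.
\end{proof}

\section{Subcritical and critical cases: $\lambda\le1/4$}\label{sec-critical}

The intuition is as follows. Over a period of length $L^2$, the input deviates
from its mean by an amount of order $L$. By Theorem~\ref{th-parabola}, this is
what a profile of curvature about $1/L$ can absorb in that time. Such a profile
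changes the queue length by order one over a distance $L$. So each geometric
scale below $M$ should contribute order one to $Q_1$.

Run the stationary system for $t\le0$, with $h_0(0)=0$. Put
\[
Z(t)=h_0(t)-t/4,\qquad S_n(t)=h_0(t)-h_n(t)=\sum_{j\le n}Q_j(t).
\]
Add to the input an independent Poisson flow of rate $1/4-\lambda\le1/M$, and
let $Z^*$ be the analog of $Z$ for the combined flow. Then $Z\ge Z^*$ on
$(-\infty,0]$, and $Z=Z^*$ on $[-M^{1/2},0]$ with probability at least
$1-M^{-1/2}$. The process $Z^*$ is independent of the clocks, and its law does
not depend on $\lambda$ or $N$.

Let $L_i=4^i$ and $X_i=L_i^{-1}\sup_{[-L_i^2,0]}|Z^*|$. Call the index $i$
{\em good} if
\[
Z^*(-L_i^2)\le-49L_i,\qquad \sup_{[-L_i^2,0]}Z^*\le L_i,\qquad
\inf_{[-L_i^2/16,\,0]}Z^*\ge-L_i .
\]

\begin{lem}\label{lem-input}
We have $\sup_i\E X_i<\infty$. There are constants $p>0$ and $C_1$ such that,
with probability tending to $1$ as $I\to\infty$, we have
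$\sum_{i=1}^IX_i\le C_1I$ and at least $pI$ indices in $[I/2,I]$ are good.
\end{lem}

\begin{proof}
The first claim is Doob's inequality. By the Koml\'os--Major--Tusn\'ady theorem
\cite{KMT}, we can realize $Z^*(-t)=\frac12B(t)+O(\log t)$ almost surely as
$t\to\infty$, with $B$ a standard Brownian motion. The paths
$(\frac12L_i^{-1}B(L_i^2t))_{0\le t\le1}$, $i\ge1$, form a stationary ergodic
sequence. Apply the ergodic theorem to the supremum norm of such a path. Apply
it also to the event that the path ends below $-50$, stays below $1/2$, and
stays above $-1/2$ on $[0,1/16]$. This event has positive probability, and for
all large $i$ it implies that $i$ is good.
\end{proof}

\begin{thm}\label{th-lower}
There is $c>0$ such that $\pr\{Q_1\ge c\log M\}\to1$ as $M\to\infty$.
\end{thm}

\begin{proof}
Let $I=\lfloor\log_4M^{1/4}\rfloor$. With probability tending to $1$, the
following three statements hold. First, $Z=Z^*$ on $[-L_I^2,0]$. Second, at
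least $pI$ indices in $[I/2,I]$ are good. Third, for each $i\in[I/2,I]$, the
process $H^{L_i}$ driven by the clocks after time $-L_i^2$ satisfies
\eqref{eq-parabola} with $\eps=1/8$. We work on this event, with $M$ large.

Let $i\in[I/2,I]$ be good, and put $\ell=L_i$ and $t_0=-\ell^2$. We claim that,
for an integer $0\le k\le I$, the bound
\begin{equation}\label{eq-hyp}
S_n(t_0)\ge kn-\frac{n^2}{4\ell},\qquad 0\le n\le N,
\end{equation}
implies
\begin{equation}\label{eq-concl}
S_n(t)\ge(k+1)n-\frac{n^2}{2\ell},\qquad 0\le n\le N,\quad -\ell^2/16\le t\le0 .
\end{equation}
Let $n_1=2(k+7)\ell$, which is less than both $N$ and $\ell^4$. Consider the
height process
\[
G_n(t)=t_0/4+2\ell-(k+7)n+H^\ell_n(t-t_0).
\]
By \eqref{eq-parabola}, for $0\le n\le n_1$ and $t_0\le t\le0$,
\begin{equation}\label{eq-G}
\ell\le G_n(t)-\Bigl[\frac t4-(k+7)n+\frac{n^2}{2\ell}\Bigr]\le4\ell .
\end{equation}
We have $h(t_0)\le G(t_0)$ on $[0,n_1]$, by \eqref{eq-hyp}, the bound
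$Z(t_0)\le-49\ell$, and the inequality $7n\le49\ell+n^2/(4\ell)$. At $n=0$ and
$n=n_1$ the bracket in \eqref{eq-G} equals $t/4$, so there
$h_n(t)\le h_0(t)\le t/4+\ell\le G_n(t)$. By Lemma~\ref{lem-basic}(ii),
$h\le G$ on $[0,n_1]$ throughout $[t_0,0]$.

For $t\ge-\ell^2/16$ we have $Z(t)\ge-\ell$, and therefore
\[
S_n(t)\ge(k+7)n-\frac{n^2}{2\ell}-5\ell .
\]
This also holds for $n>n_1$, where the right side is negative. It gives
\eqref{eq-concl} for $n\ge\ell$. It also gives $S_\ell(t)\ge(k+1)\ell$. Since
$S_0=0$, Lemma~\ref{lem-basic}(i) then yields $S_n(t)\ge(k+1)n$ for $n\le\ell$.
The claim is proved.

Now go through the good indices in decreasing order. At the first one,
\eqref{eq-hyp} holds with $k=0$. At each of them, \eqref{eq-concl} supplies
\eqref{eq-hyp} for the next one, with $k$ increased by $1$. At the end we get
$Q_1(0)=S_1(0)\ge pI-1$.
\end{proof}

For the upper bound we need a crude estimate at a scale polynomial in $M$. Let
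$W=\max_{0\le n\le N}(S_n-n)$.

\begin{lem}\label{lem-crude}
For large $M$ and $L\ge M^8$, we have $\pr\{W>L/2\}=O(M^7L^{-3})$.
\end{lem}

\begin{proof}
If $M=N$, this follows from $W\le NQ_1$ and Proposition~\ref{prop-simple}.
Suppose then that $\lambda=1/4-1/M$. Let $A(t)$ be the number of arrivals during
$(-t,0]$. Let $F(t)$ be the number of jumps across a fixed bond during $(-t,0]$
in an independent stationary TASEP on $\Z$ of density $1/2$. In
\cite[Sections 3 and 4]{Sto}, the system started empty is coupled with a process
$Q'$ whose partial sums $Q'_1+\dots+Q'_n$ dominate $S_n$. This process has
$Q'_n\le1$ for $n\ge2$, and $Q_1'$ is stochastically at most
$\sup_{t\ge0}[A(t)-F(t)]$. So $W$ is stochastically bounded by the same
supremum.

Now $F(t)$ has mean $t/4$. It has the law of the height at site $0$ and time $t$
for a height process that starts with height $0$ there and has i.i.d.\ uniform
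$\{0,1\}$ increments. By Lemma~\ref{lem-basic}(iii), w.o.p.\ in $t$ this height
is within $t^{0.6}$ of the one obtained from the initial profile
$\lfloor n/2\rfloor$. Lemma~\ref{lem-conc} then gives $|F(t)-t/4|\le t^{2/3}$
w.o.p. Also $|A(t)-\lambda t|\le t^{2/3}$ w.o.p. Hence, w.o.p.\ in $L$, for all
integers $i\ge L/4\ge M^4$,
\[
A(i+1)-F(i)\le-i/M+1+3i^{2/3}\le0 .
\]
Finally, $A(L/4+1)\le L/2$ w.o.p. So the supremum is at most $L/2$ w.o.p.
\end{proof}

For an integer $k\ge0$, let $\cU(k,x,L)$ be the statement that
\[
h_n(t)\ge t/4-kn-xL\quad\mbox{for all } n\ge0,\ -L^2\le t\le0 .
\]

\begin{lem}\label{lem-step}
Let $L=L_i$ be large, $X=X_i$, $1\le x\le L^{1/3}$, and
$\ell=\lfloor3L/(8x)\rfloor$. Suppose that $H^\ell$, driven by the clocks after
time $-L^2$, satisfies \eqref{eq-parabola} with $\eps=1/256$. Then
\[
\cU(k,x,L)\quad\mbox{implies}\quad\cU(k+\lceil3x\rceil,\ x/2+4X+4,\ L/4).
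\]
\end{lem}

\begin{proof}
Put $D=\lceil3x\rceil$, $\rho=3/(8\ell)$ and $\Delta=\ell+\eps L^2/\ell$. From
$L/(4x)\le\ell\le3L/(8x)$ we get
\[
xL\le\rho L^2\le\tfrac32xL,\qquad D^2\ell/2\ge xL,\qquad 2\Delta+1\le L+xL/32 ,
\]
and also $\max\{L^2,D\ell\}\le\ell^4$. By \eqref{eq-parabola}, we can choose an
integer $b$ such that $G_n(t)=b-(k+D)n+H_n^\ell(t+L^2)$ satisfies
\[
-XL-2\Delta-1\le G_n(t)-\Bigl[\frac t4+\rho t-(k+D)n+\frac{n^2}{2\ell}\Bigr]\le-XL
\]
for $0\le n\le D\ell$ and $-L^2\le t\le0$.

At $n=0$ we have $G_0(t)\le t/4-XL\le h_0(t)$. At $t=-L^2$, and also at
$n=D\ell$, we have $G_n(t)\le t/4-kn-xL\le h_n(t)$. This uses $\rho L^2\ge xL$
in the first case and $D^2\ell/2\ge xL$ in the second. By
Lemma~\ref{lem-basic}(ii), $G\le h$ on the whole rectangle. So for
$t\ge-L^2/16$ and $n\le D\ell$,
\[
h_n(t)-\frac t4+(k+D)n\ge-XL-2\Delta-1-\frac{\rho L^2}{16}
\ge-\Bigl(X+1+\frac x8\Bigr)L .
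\]
For $n>D\ell$ the required bound follows directly from $\cU(k,x,L)$, since
$Dn\ge xL$.
\end{proof}

\begin{thm}\label{th-upper}
There is $C<\infty$ such that $\pr\{Q_1\le C\log M\}\to1$ as $M\to\infty$.
\end{thm}

\begin{proof}
Let $I=\lceil\log_4M^8\rceil$ and $i_0=\lfloor\log_4\sqrt{\log M}\rfloor$. Apply
Lemma~\ref{lem-crude} at all integer times in $[-L_I^2,0]$. The process $W$
increases only at arrivals, and by at most one at each. So with probability
tending to $1$ we have $W\le L_I$ on all of $[-L_I^2,0]$. This implies
$\cU(1,x_I,L_I)$ with $x_I=1+X_I$.

Define $x_{i-1}=x_i/2+4X_i+4$. These variables are functions of $Z^*$, they are
at least $1$, and their means are uniformly bounded. Hence
$\pr\{x_i>L_i^{1/3}\}=O(L_i^{-1/3})$. Given $Z^*$, and on the event
$x_i\le L_i^{1/3}$, the hypothesis on $H^\ell$ in Lemma~\ref{lem-step} fails
with probability $O(L_i^{-1/3})$, by Theorem~\ref{th-parabola}. The sum of these
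bounds over $i\ge i_0$ tends to $0$.

Thus, with probability tending to $1$, Lemma~\ref{lem-step} applies for
$i=I,\dots,i_0+1$, and $x_{i_0}\le L_{i_0}^{1/3}$. The last statement obtained,
read at $n=1$ and $t=0$, gives
\[
Q_1(0)=-h_1(0)\le1+4\sum_{i=i_0+1}^Ix_i+x_{i_0}L_{i_0}
\le1+40\sum_{i=1}^I(1+X_i)+(\log M)^{2/3}.
\]
Lemma~\ref{lem-input} completes the proof.
\end{proof}

\section{Supercritical case: $\lambda>1/4$}\label{sec-super}

The arguments of this section apply to every $\lambda\in(0,1)$. We look at the
differences $\eta_n$ near a typical site. A limit of their laws could, a priori,
be a mixture of states with different slopes. It could also miss a part of the
total drop $Q_1$ that is carried by rare large differences. We show that flux
increases strictly with slope, and that \eqref{eq-global} then excludes both
possibilities.

Consider configurations $\eta\in\Z^\Z$ whose sums over finite intervals are all
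at least $-1$. These are the second differences of admissible heights. At a ring
of $\Pi_n$ with $\chi_n=1$, the value $\eta_n$ decreases by $2$ and both
neighbors increase by $1$. (So $\eta+1$ is the one-dimensional Abelian sandpile,
toppled by Poisson clocks.)

Let $\cS$ be the set of translation invariant stationary laws of this process
with $\E\eta_0<\infty$. The {\em flux} of such a law is $\E\chi_0$. Its
{\em slope} is the random variable
$\sigma=\lim_{m}m^{-1}\sum_{n=1}^m\eta_n$. By the ergodic theorem, this limit
exists almost surely and in $L^1$, and averaging to the left gives the same
limit. The slope is constant in time, since the sum changes only at rings of the
clocks $0,1,m,m+1$.

We note once that stationarity passes to weak limits. Indeed, by
Lemma~\ref{lem-basic}(iii), the state in a finite window at time $t$ is
determined by the initial state and the clocks in a larger finite window, up to
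an event of uniformly small probability.

\begin{lem}\label{lem-diss}
Let $(\eta,\eta')$ be a translation invariant stationary pair of such processes,
with common clocks and finite means. Put $\xi_n=\eta_n-\eta'_n$ and
$\kappa_n=\chi_n-\chi'_n$. Then
\begin{equation}\label{eq-diss}
\E\bigl[|\kappa_0|(|\xi_0|-1)\bigr]=\E[(\sigma-\sigma')\kappa_0].
\end{equation}
The left side is non-negative. If it is zero, then $\sigma=\sigma'$ almost
surely.
\end{lem}

\begin{proof}
Let $Y=\sum_{n=1}^m\xi_n$, with $m\ge2$. Rings at $0,1,m,m+1$ change $Y$ by
$\kappa_0,-\kappa_1,-\kappa_m,\kappa_{m+1}$, respectively, and other rings do
not change it. Apply stationarity to $\min\{Y^2,K\}$ and let $K\to\infty$.
Since $\E|Y|<\infty$, dominated convergence gives
\[
2\E[Y(\kappa_0-\kappa_1-\kappa_m+\kappa_{m+1})]+4\E\kappa_0^2=0 .
\]
By translation invariance, this is
$\E[\kappa_0(\xi_m+\xi_{-m}-2\xi_0)]+2\E\kappa_0^2=0$. Average over $m$, and use
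$\kappa_0\xi_0=|\kappa_0||\xi_0|$, to obtain \eqref{eq-diss}. The left side is
non-negative because $\kappa_0\ne0$ forces $|\xi_0|\ge1$.

Suppose it is zero. Then, almost surely, $\xi_n=\kappa_n$ whenever
$\kappa_n\ne0$. Fix a value of $(\eta_n,\eta'_n)_{1\le n\le m}$ that has
positive probability. Represent it as the differences of two integer vectors $q$
and $q'$ indexed by $1,\dots,m+1$. Ring the clocks $1,\dots,m$, and no others,
until none of these sites is active in either configuration. This takes finitely
many steps, because each move shifts a unit to the right and keeps the values
within their initial range.

Any prescribed finite sequence of these rings, with no ring at $0$ or $m+1$, has
positive probability in unit time. So every configuration visited has positive
stationary probability, and satisfies $\xi_n=\kappa_n$ wherever $\kappa_n\neq0$.
Consequently each ring either leaves $q-q'$ unchanged or exchanges two of its
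entries.

At the end, $q$ and $q'$ are non-decreasing and satisfy \eqref{eq-adm}, so each
has oscillation at most $1$. Hence $q-q'$ has oscillation at most $2$ at the
end, and therefore also at the start. Thus $|\sum_{n=1}^m\xi_n|\le2$ almost
surely for every $m$, and $\sigma=\sigma'$.
\end{proof}

\begin{lem}\label{lem-strict}
If $\mu,\mu'\in\cS$ have constant slopes $x>x'$, then the flux of $\mu$ is
strictly larger than the flux of $\mu'$.
\end{lem}

\begin{proof}
Run the coupled process from $\mu\otimes\mu'$. The time averages of its law have
marginals $\mu$ and $\mu'$, so they are tight. Any limit point is translation
invariant and stationary. For it, Lemma~\ref{lem-diss} gives
$(x-x')\E\kappa_0>0$.
\end{proof}

\begin{thm}\label{th-lln}
For each $\lambda\in(0,1)$ there is exactly one number $s(\lambda)$ such that
some law in $\cS$ has constant slope $s(\lambda)$ and flux $\lambda$. The
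function $s$ is non-negative, non-decreasing and continuous, and \eqref{eq-lln}
holds.
\end{thm}

\begin{proof}
Uniqueness and monotonicity follow from Lemma~\ref{lem-strict}. To obtain
continuity along with the rest, we let the input rate of the $N$-th system be
$\lambda_N\to\lambda$.

Extend the stationary vector $(\eta_1,\dots,\eta_N)$ periodically, shift it by a
uniform random amount, and call the resulting law $\mu_N$. Under $\mu_N$ we have
$\eta_0\ge-1$, and $\eta_0$ has mean $\E Q_1/N$, which is bounded by
\eqref{eq-global}. So every subsequence has a further subsequence along which
$\mu_N\Rightarrow\mu$ and $\E Q_1/N\to s_*\ge0$. The shifted boundary recedes to
infinity in probability, so $\mu\in\cS$. By Proposition~\ref{prop-simple} and
Fatou's lemma,
\begin{equation}\label{eq-limit}
\E_\mu\chi_0=\lambda,\qquad \E_\mu\psi(\eta_0)=(1-\lambda)s_*,\qquad
\E_\mu\sigma=\E_\mu\eta_0\le s_* .
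\end{equation}

The slope is invariant under both shifts and the dynamics. Hence, for almost
every value $x$ of $\sigma$, the conditional law $\mu(\cdot\,|\,\sigma=x)$
belongs to $\cS$ and has constant slope $x$. Let $\phi(x)$ be its flux. Then
$\E_\mu\phi(\sigma)=\lambda$, and by Lemma~\ref{lem-strict} the function $\phi$
is strictly increasing on a set of full measure. So
${\rm Cov}(\sigma,\phi(\sigma))\ge0$, with equality only if $\sigma$ is
constant.

Apply \eqref{eq-diss} with the frozen configuration $\eta'\equiv0$. This gives
$\E_\mu(\eta_0-1)^+=\E_\mu[\sigma\phi(\sigma)]$. With \eqref{eq-limit}, we get
\[
(1-\lambda)s_*=\E_\mu\sigma-\E_\mu[\sigma\phi(\sigma)]
=(1-\lambda)\E_\mu\sigma-{\rm Cov}(\sigma,\phi(\sigma)).
\]
Since $\E_\mu\sigma\le s_*$, the covariance must vanish, and $\sigma=s_*$ almost
surely. This proves that $s(\lambda)$ exists, and that
$\E Q_1/N\to s(\lambda)$ along the whole sequence. As $\lambda_N\to\lambda$ was
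arbitrary, a diagonal argument shows that $s$ is continuous.

We have also shown that no mean is lost in the limit $\mu_N\Rightarrow\mu$.
Since $\eta_0\ge-1$, it is uniformly integrable under the laws $\mu_N$ of the
subsequence. In particular, $\E\max_{n\le N}|\eta_n|=o(N)$. In the identity
$Q_n=\sum_{i=n}^N\eta_i$, replace each $\eta_i$ by the average of
$\eta_i,\dots,\eta_{i+m-1}$ in the periodic extension. This gives
\[
\frac1N\E\max_n|Q_n-s_*(N+1-n)|
\le\E_{\mu_N}\Bigl|\frac1m\sum_{i=1}^m\eta_i-s_*\Bigr|
+\frac{2m}N\E\max_n|\eta_n| .
\]
Let $N\to\infty$ along the subsequence, and then let $m\to\infty$. The right
side tends to $\E_\mu|\sigma-s_*|=0$, which proves \eqref{eq-lln}.
\end{proof}

\begin{thm}\label{th-slope}
We have $s(\lambda)>0$ if and only if $\lambda>1/4$, and \eqref{eq-asym} holds.
\end{thm}

\begin{proof}
The two inequalities in \eqref{eq-asym} follow from \eqref{eq-global} and
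\eqref{eq-lln}.

Take a law in $\cS$ with constant slope $s=s(\lambda)$ and flux $\lambda$. Let
$g$ be a height process with these second differences and with $g_0(0)=0$. Then
$\E g_0(t)=\lambda t$, and almost surely $g_n(0)/n^2\to s/2$ as $|n|\to\infty$.

If $s<1/\ell$, then $g(0)\le H^\ell(0)+K$ for some finite random integer $K$. By
Lemma~\ref{lem-basic}(iii), this order persists. So
$(g_0(t)-H_0^\ell(t))^+$ is bounded both by $K$ and by the number of rings of
$\Pi_0$ up to time $t$. Its mean is therefore $o(t)$. If $s>1/\ell$, the same
argument applies with $g$ and $H^\ell$ exchanged. By Corollary~\ref{cor-speed},
for each $\eps>0$, all $\ell\ge\ell_0(\eps)$ and all $\lambda$,
\[
s(\lambda)<\frac1\ell\ \Longrightarrow\ \lambda-\frac14\le\frac{3/8+2\eps}{\ell},
\qquad
s(\lambda)>\frac1\ell\ \Longrightarrow\ \lambda-\frac14\ge\frac{3/8-2\eps}{\ell}.
\]
Letting $\ell\to\infty$ in the first implication shows that $s(\lambda)=0$ forces
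$\lambda\le1/4$. The second shows that $s(\lambda)>0$ forces $\lambda>1/4$. By
continuity, $s(\lambda)\to0$ as $\lambda\downarrow1/4$. Now use
$\ell=\lceil1/s\rceil-1$ in the first implication and
$\ell=\lfloor1/s\rfloor+1$ in the second. This gives
$(\lambda-1/4)/s(\lambda)\to3/8$.
\end{proof}

\section{Remark on the role of the input process}\label{sec-remark}

The two parts of Theorem~\ref{th-main} depend on the input in different ways.
The slope $s(\lambda)$ is characterized in Theorem~\ref{th-lln} by the service
dynamics and the input rate alone. The logarithm at $\lambda=1/4$ comes, in our
proof, from the Brownian fluctuations of the input (Lemma~\ref{lem-input}). We
expect that $Q_1^{(N)}(\infty)/\log N$ converges to a constant at this load, and
that for more general inputs the constant depends on their asymptotic variance.
We have not proved either statement.

\end{document}
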